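\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\map}{\mathrm{map}}

\title[Commuting elements and characteristic classes]{The space of commuting elements in a classical group and characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{55R37, 55R40, 57T10}

\keywords{space of commuting elements, classifying space, flat bundle, power sum}

\begin{document}

\begin{abstract}
  Let $G$ be a classical group, and let $\Theta\colon\Hom(\Z^m,G)_0\to\map_*(B\Z^m,BG)_0$ be the map given by the classifying space functor. Kishimoto, Takeda and Tsutaya proved that $\Theta$ is surjective in rational cohomology for $G=U(n),SU(n),Sp(n),SO(2n+1)$, and that surjectivity fails for $G=SO(2n)$ when $m\ge 3$ and $n\ge 4$. We give short proofs of both statements. They rest on one explicit lift to the classifying space of a maximal torus, and they need no prior knowledge of generators for the cohomology of $\Hom(\Z^m,G)_0$.
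\end{abstract}

\maketitle


\section{Introduction}\label{introduction}

A homomorphism from a discrete group $\pi$ to a compact connected Lie group $G$ induces a based map $B\pi\to BG$, which depends continuously on the homomorphism. On the path-components of the trivial homomorphism and of the constant map, this gives
\[
  \Theta\colon\Hom(\pi,G)_0\to\map_*(B\pi,BG)_0.
\]
The adjoint of $\Theta$ classifies the universal family of flat $G$-bundles over $B\pi$. So $\Theta$ is surjective in rational cohomology if the K\"unneth components of the characteristic classes of this family generate the cohomology of $\Hom(\pi,G)_0$. This way of producing generators goes back to the work of Atiyah and Bott \cite{AB} on surface groups.

We are concerned with $\pi=\Z^m$, for which $\Hom(\pi,G)$ is the space of commuting $m$-tuples in $G$. Baird \cite{Ba} described the rational cohomology of $\Hom(\Z^m,G)_0$ as a ring of Weyl group invariants, and Kishimoto and Takeda \cite{KT} found minimal generators of this ring for the classical groups other than $SO(2n)$. Building on this, Kishimoto, Takeda and Tsutaya \cite[Theorems 1.2 and 1.5]{KTT} obtained the following two theorems, of which we give simpler proofs.

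\begin{theorem}
  \label{main 1}
  For $G=U(n),SU(n),Sp(n),SO(2n+1)$ and all $m,n\ge 1$, the map
  \[
    \Theta^*\colon H^*(\map_*(B\Z^m,BG)_0;\Q)\to H^*(\Hom(\Z^m,G)_0;\Q)
  \]
  is surjective.
\end{theorem}

\begin{theorem}
  \label{main 2}
  For $G=SO(2n)$ with $n\ge 4$ and for $m\ge 3$, the map $\Theta^*$ is not surjective.
\end{theorem}

Takeda \cite{Ta} has since treated the exceptional groups with the constructions of \cite{KTT}, quoting the classical case from there. For $m=2$ and $G=U(n)$, Gritschacher \cite{G} proved an integral equivariant version of Theorem \ref{main 1} by means of Hochschild homology and group completion.

Let $T$ be a maximal torus of $G$. As in \cite{KTT}, we pull characteristic classes back to $G/T\times T^m$ and apply Baird's theorem. The argument is shortened in three places.

First, the pullback is computed in \cite[Lemmas 2.2--2.5 and 3.2--3.5]{KTT} by factoring through $G/T\times\map_*(B\Z^m,BT)_0$. This requires a conjugation map on classifying spaces, several compatibility diagrams, and a proof that $\Theta$ is a homotopy equivalence for a torus. We replace all of these by the single formula \eqref{lift}, from which the Chern roots can be read off.

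Second, the proof of Theorem \ref{main 1} in \cite{KTT} matches the polynomial generators of $H^*(BG;\Q)$ with the generating set of \cite[Section 6]{KT}. That set is shown to generate by an ordering of monomials and an analogue of Newton's identities. We do not use this result. Instead we pull back the power sums of \emph{all} degrees, after which a one-line recursion produces every invariant, for the four families at once. The recursion is the classical one showing that polarized power sums generate the multisymmetric polynomials. See \cite[Chapter II]{W} for polarization, \cite{OZ} for generators in the presence of anticommuting variables, and \cite[Lemma 6.1]{Ta}, where the same recursion is used for the symmetric group on three letters.

Third, for Theorem \ref{main 2} we take the invariant found in \cite{KTT}, but we detect it by the coefficient of one monomial. No indecomposability lemma and no reduction to $m=3$ are needed.

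We include a proof of Baird's theorem, so that Theorem \ref{main 1} depends only on textbook facts about maximal tori, the cohomology of $BG$ and $G/T$, and the Vietoris--Begle theorem. We do not recover the minimal generating set of \cite{KT}, and we do not revisit the applications to nilpotent groups and rational homotopy groups in \cite{KTT}.


\section{The conjugation map}\label{conjugation map}

From now on, cohomology has rational coefficients, and $G$ is one of $U(n)$, $SU(n)$, $Sp(n)$, $SO(2n+1)$, $SO(2n)$, with standard maximal torus $T$ and Weyl group $W$. We regard $\tau=(\tau_1,\ldots,\tau_m)\in T^m$ as a homomorphism $\Z^m\to T$. Put $Y=G/T\times T^m$, and consider the conjugation map
\[
  \Phi\colon Y\to\Hom(\Z^m,G)_0,\quad(gT,\tau)\mapsto g\tau g^{-1}.
\]
It is invariant under the free action $(gT,\tau)\cdot w=(gwT,w^{-1}\tau w)$ of $W$. In this section, we compute $\Theta\circ\Phi$ on characteristic classes. The following theorem \cite[Theorem 4.3]{Ba} says that nothing is lost by composing with $\Phi$. The proof by acyclic fibers is also Baird's.

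\begin{theorem}
  \label{Baird}
  The map $\Phi^*\colon H^*(\Hom(\Z^m,G)_0)\to H^*(Y)$ is injective, and its image is $H^*(Y)^W$.
\end{theorem}

\begin{proof}
  We first check that every $\rho\in\Hom(\Z^m,G)_0$ takes values in a maximal torus, so that $\Phi$ is onto. For $U(n),SU(n),Sp(n)$, this is simultaneous diagonalization. In the orthogonal case, $\rho$ is an orthogonal sum of planes on which it acts by rotations and lines on which it acts by characters $\epsilon\colon\Z^m\to\{\pm1\}$. The multiset of complex characters occurring in $\rho$ varies continuously with $\rho$, and the non-real ones come in conjugate pairs. Hence the parity of the multiplicity of each $\epsilon$ is constant along paths, and so every $\epsilon\ne 1$ has even multiplicity. The lines therefore pair up into rotation planes, with at most one trivial line left over, as required.

  The quotient $Y/W$ is the space of pairs $(S,\rho)$ of a maximal torus $S$ and a homomorphism $\rho\colon\Z^m\to S$. So the fiber of $Y/W\to\Hom(\Z^m,G)_0$ over $\rho$ is the space of maximal tori containing $\rho(\Z^m)$. We may assume that $T$ is one of them. Let $K$ be the identity component of the centralizer of $\rho(\Z^m)$. Every torus containing $\rho(\Z^m)$ lies in $K$. Conversely, $\rho(\Z^m)\subset T\subset K$ is central in $K$, and so lies in every maximal torus of $K$. Thus the fiber is $(K/T)/W_K$, where the Weyl group $W_K$ of $K$ acts freely. The cohomology of $K/T$ is concentrated in even degrees, and its Euler characteristic is $|W_K|$. So the fiber has cohomology only in even degrees and has Euler characteristic $1$, which means that it is acyclic.

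  By the Vietoris--Begle theorem \cite[Theorem 6.9.15]{Sp}, a continuous surjection of compact Hausdorff spaces with acyclic fibers is an isomorphism in \v{C}ech cohomology. Here $Y/W$ and the fibers are closed manifolds, and $\Hom(\Z^m,G)_0$ is a component of a compact real algebraic set, so \v{C}ech and singular cohomology agree. Since $H^*(Y/W)=H^*(Y)^W$, the theorem follows.
\end{proof}

Next, we name some cohomology classes. Let $\chi_1,\ldots,\chi_n\colon T\to S^1$ be the standard coordinates, whose product is $1$ for $SU(n)$. We take $BT=EG/T$, and let $x_i\in H^2(BT)$ be the first Chern class of the line bundle
\[
  L_i=(EG\times\C)/\bigl((es,v)\sim(e,\chi_i(s)v)\text{ for }s\in T\bigr).
\]
The $x_i$ generate $H^*(BT)$. By Borel \cite{Bo}, $H^*(BG)=H^*(BT)^W$, and restriction to the fiber $G/T$ of $BT\to BG$ identifies $H^*(G/T)$ with the quotient of $H^*(BT)$ by the ideal generated by the invariants of positive degree. We keep the name $x_i$ for the restricted class. Fix a generator $u\in H^1(S^1;\Z)$, and let $y_i^j\in H^1(T^m)$ be its pullback by $\tau\mapsto\chi_i(\tau_j)$. Then the $x_i$ and $y_i^j$ generate $H^*(Y)$.

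The group $W$ consists of the permutations of the $\chi_i$ for $U(n),SU(n)$, of the signed permutations for $Sp(n),SO(2n+1)$, and of the signed permutations with an even number of sign changes for $SO(2n)$. On $H^*(Y)$, a permutation acts on the lower indices, and the sign change $\chi_i\mapsto\chi_i^{-1}$ negates $x_i,y_i^1,\ldots,y_i^m$.

Let $P$ be the Poincar\'e line bundle over $S^1\times\R/\Z$, that is,
\[
  P=(S^1\times\R\times\C)/\bigl((\lambda,r+1,v)\sim(\lambda,r,\lambda v)\bigr).
\]
Its clutching function is the identity of $S^1$, so $c_1(P)=u\times t$ for a generator $t$ of $H^1(\R/\Z;\Z)$. Put $M=\R^m/\Z^m$, and let $t_j\in H^1(M)$ be the pullback of $t$ by the $j$-th projection. For $I\subset\{1,\ldots,m\}$, we write $t_I$ and $y_i^I$ for the products of the $t_j$ and of the $y_i^j$ over $j\in I$, in increasing order. The $t_I$ form a basis of $H^*(M)$.

Fix a based homotopy equivalence $M\to B\Z^m$ covered by a $\Z^m$-equivariant map $\R^m\to E\Z^m$. Evaluation gives a map $\omega\colon\map_*(B\Z^m,BG)_0\times M\to BG$, and the K\"unneth components $z_I$ of $z\in H^*(BG)$ are defined by
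\[
  \omega^*(z)=\sum_Iz_It_I,\quad z_I\in H^*(\map_*(B\Z^m,BG)_0).
\]
The following formula is the one underlying \cite[Proposition 3.7]{KTT}. We prove it directly.

\begin{proposition}
  \label{roots}
  Let $\xi_i=x_i+y_i^1t_1+\cdots+y_i^mt_m\in H^2(Y\times M)$. For every $z=z(x_1,\ldots,x_n)\in H^*(BG)$, we have
  \[
    \sum_I\Phi^*\Theta^*(z_I)\,t_I=z(\xi_1,\ldots,\xi_n).
  \]
\end{proposition}

\begin{proof}
  The left side is the pullback of $z$ by $\theta=\omega\circ(\Theta\Phi\times 1)\colon Y\times M\to BG$. So it suffices to lift $\theta$ to a map $f\colon Y\times M\to BT$ with $f^*(x_i)=\xi_i$.

  By the functoriality of universal bundles, a homomorphism $\rho\colon\Z^m\to G$ gives a map $\rho_*\colon\R^m\to E\Z^m\to EG$ covering $\Theta(\rho)$. It depends continuously on $\rho$, and $\rho_*(r+\gamma)=\rho_*(r)\rho(\gamma)$ for $\gamma\in\Z^m$. Define
  \begin{equation}
    \label{lift}
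    F\colon G\times T^m\times\R^m\to EG,\quad F(g,\tau,r)=(g\tau g^{-1})_*(r)\cdot g.
  \end{equation}
  For $s\in T$ and $\gamma\in\Z^m$, we have
  \[
    F(gs,\tau,r+\gamma)=F(g,\tau,r)\cdot\tau(\gamma)s.
  \]
  Hence $F$ descends to a lift $f\colon Y\times M\to EG/T$ of $\theta$, and $f^*L_i$ is the quotient of $G\times T^m\times\R^m\times\C$ by
  \[
    (gs,\tau,r+\gamma,v)\sim\bigl(g,\tau,r,\chi_i(s)\chi_i(\tau_1)^{\gamma_1}\cdots\chi_i(\tau_m)^{\gamma_m}v\bigr).
  \]
  This is a tensor product of $m+1$ line bundles. The factor $\chi_i(s)$ defines the pullback of $L_i\vert_{G/T}$, whose first Chern class is $x_i$. The factor $\chi_i(\tau_j)^{\gamma_j}$ defines the pullback of $P$ by $(gT,\tau,r)\mapsto(\chi_i(\tau_j),r_j)$, whose first Chern class is $y_i^jt_j$. Thus $f^*(x_i)=\xi_i$.
\end{proof}


\section{Rational cohomology}\label{rational cohomology}

In this section, we prove the two theorems. Let $R\subset H^*(Y)^W$ be the image of $\Phi^*\Theta^*$, which is a subalgebra. By Theorem \ref{Baird}, $\Theta^*$ is surjective if and only if $R=H^*(Y)^W$.


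\subsection{Symmetric sums}

Consider the monomials $a=x^dy^I$ of the algebra $\Q[x]\otimes\Lambda(y^1,\ldots,y^m)$, including $a=1$. We call $d+|I|$ the \emph{weight} of $a$, and we write $a(i)=x_i^dy_i^I\in H^*(Y)$. For monomials $a_1,\ldots,a_k$, put
\[
  [a_1,\ldots,a_k]=\sum a_1(i_1)\cdots a_k(i_k)\in H^*(Y),
\]
where the sum is over all sequences of distinct indices $i_1,\ldots,i_k\in\{1,\ldots,n\}$, and extend this notation multilinearly. In particular, $[a]=a(1)+\cdots+a(n)$. For $k\ge 2$, we have
\begin{equation}
  \label{recursion}
  [a_1,\ldots,a_{k-1}][a_k]=[a_1,\ldots,a_k]+\sum_{l=1}^{k-1}\pm[a_1,\ldots,a_la_k,\ldots,a_{k-1}].
\end{equation}
Indeed, in each term on the left, the index of $a_k$ is either new or equal to exactly one $i_l$. The sign comes from moving $a_k$ past $a_{l+1},\ldots,a_{k-1}$, and does not depend on the indices.


\subsection{Proof of Theorem \ref{main 1}}

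For $G=U(n),SU(n)$, we call every monomial \emph{admissible}. For $G=Sp(n),SO(2n+1)$, we call a monomial admissible if its weight is even. In both cases, a product of admissible monomials is zero or, up to sign, admissible.

\begin{lemma}
  \label{sums}
  If $a_1,\ldots,a_k$ are admissible, then $[a_1,\ldots,a_k]\in R$.
\end{lemma}

\begin{proof}
  The summands of $\xi_i$ commute, and $(y_i^jt_j)^2=0$. So for every $q\ge 0$,
  \begin{equation}
    \label{power sum}
    \xi_1^q+\cdots+\xi_n^q=\sum_{|I|\le q}(-1)^{\binom{|I|}{2}}\frac{q!}{(q-|I|)!}\,[x^{q-|I|}y^I]\,t_I.
  \end{equation}
  If $a$ is admissible of weight $q$, then $x_1^q+\cdots+x_n^q$ is $W$-invariant, and so belongs to $H^*(BG)$. By Proposition \ref{roots}, all the coefficients in \eqref{power sum} then lie in $R$, and one of them is a non-zero multiple of $[a]$. This is the case $k=1$, and the general case follows from \eqref{recursion} by induction on $k$.
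\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main 1}]
  The products $a_1(1)\cdots a_n(n)$ span $H^*(Y)$, so their sums over $W$ span $H^*(Y)^W$. For $U(n),SU(n)$, such a sum is $[a_1,\ldots,a_n]$. For $Sp(n),SO(2n+1)$, it is $2^n[a_1,\ldots,a_n]$ if every $a_i$ has even weight. If some $a_i$ has odd weight, then the $i$-th sign change negates the product, and the sum is zero. Hence $R=H^*(Y)^W$ by Lemma \ref{sums}.
\end{proof}


\subsection{Proof of Theorem \ref{main 2}}

To bound $R$ from above, we need a standard fact about the mapping space; compare \cite[Proposition 2.20]{AB} and \cite[Proposition 3.6]{KTT}.

\begin{lemma}
  \label{Thom}
  The algebra $H^*(\map_*(B\Z^m,BG)_0)$ is generated by the K\"unneth components $z_I$ of the classes $z\in H^*(BG)$.
\end{lemma}

\begin{proof}
  We may replace $B\Z^m$ by $M$. Homogeneous polynomial generators of $H^*(BG)$ define a rationalization $BG\to\prod_iK(\Q,d_i)$ of the simply-connected space $BG$. Since $M$ is a finite connected complex, the induced map
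  \[
    \map_*(M,BG)_0\to\prod_i\map_*(M,K(\Q,d_i))_0
  \]
  is again a rationalization \cite[Theorem II.3.11]{HMR}. By Thom's theorem \cite{Th}, the K\"unneth components of the fundamental class give a weak equivalence
  \[
    \map_*(M,K(\Q,d))_0\to\prod_{0<|I|<d}K(\Q,d-|I|).
  \]
  The cohomology of each factor is generated by its fundamental class, and the lemma follows.
\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main 2}]
  The algebra $H^*(BSO(2n))$ is generated by the Euler class $x_1\cdots x_n$ and the power sums $x_1^q+\cdots+x_n^q$ for even $q\ge 2$. The monomial
  \[
    \mu=y_1^1\,y_2^2\,y_3^3\,(y_4^1y_4^2y_4^3)\,x_5\cdots x_n
  \]
  is divisible neither by $x_1\cdots x_n$ nor by the square of any $x_i$. By Borel's presentation of $H^*(G/T)$, taking the coefficient of $\mu$ in a polynomial in the $x_i$ and $y_i^j$ is therefore a well-defined linear map $c\colon H^*(Y)\to\Q$. The class
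  \[
    [y^1,y^2,y^3,y^1y^2y^3,\underbrace{x,\ldots,x}_{n-4}]
  \]
  is $W$-invariant, because its $n$ entries all have odd weight, and $c$ takes the value $(n-4)!$ on it. So it suffices to show that $c$ vanishes on $R$.

  By Lemma \ref{Thom} and Proposition \ref{roots}, the algebra $R$ is generated by the coefficients of the $t_I$ in $\xi_1\cdots\xi_n$ and in \eqref{power sum} for even $q\ge 2$. If $c(R)\ne 0$, then $\mu$ is, up to sign, a product of monomials occurring in these coefficients. Consider the factor containing $y_1^1$. It does not come from \eqref{power sum}, since every monomial there consists of at least two variables with the same lower index, while the lower index $1$ occurs only once in $\mu$. So it comes from $\xi_1\cdots\xi_n$, and contains each lower index exactly once. As it divides $\mu$, it must be
  \[
    y_1^1\,y_2^2\,y_3^3\,y_4^j\,x_5\cdots x_n
  \]
  for some $j\in\{1,2,3\}$. But the upper index $j$ is repeated here, and no such monomial occurs in $\xi_1\cdots\xi_n$, because $t_j^2=0$. Hence $c(R)=0$, and $R\ne H^*(Y)^W$.
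\end{proof}


\end{document}
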